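\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\ab}{\mathrm{ab}}

\newtheorem{thm}{Theorem}[section]
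\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Frobenius polynomials and rational forms]{Galois groups of Frobenius polynomials and rational forms of algebraic monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{\rho_\lambda\}$ be a semisimple compatible system of a number field, with coefficients in $E$, whose Frobenius polynomials have polynomially bounded height. The cohomology of any smooth projective variety gives such a system. After passing to the field over which the monodromy is connected, and using the Riemann hypothesis for Dedekind zeta functions, we construct a quasi-split reductive group $\bG\subset\GL_{n,E}$ with two properties. First, for a density one set of places, the Galois group of the Frobenius polynomial over any sufficiently large number field is the Weyl group of $\bG$. Second, above a density one set of primes, the algebraic monodromy group of $\rho_\lambda$ is geometrically conjugate to $\bG$ and its Lie algebra is isomorphic to $\operatorname{Lie}(\bG)\otimes_E E_\lambda$. No assumption is made on irreducibility, Hodge--Tate weights or the type of the monodromy group.
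\end{abstract}

\maketitle

\section{Introduction}

\subsection{Frobenius polynomials}
Let $K$ and $E$ be number fields and let
$$\{\rho_\lambda:\Gal_K\to\GL_n(E_\lambda)\}_\lambda$$
be a semisimple Serre compatible system, unramified outside a finite set $S$ of places.\footnote{A system with values in $\GL_n(\overline E_\lambda)$ takes this form after $E$ is enlarged \cite[Theorem 1.3]{BH26}.} Write $P_v(T)\in E[T]$ for the Frobenius polynomial at $v\notin S$, write $q_v$ for the norm of $v$, and let $\bG_\lambda\subset\GL_{n,E_\lambda}$ be the algebraic monodromy group.

We call the system \emph{moderate} if the coefficients of $P_v$ have logarithmic height $O(\log q_v)$. The semisimplified cohomology of a smooth projective variety is moderate by the Weil conjectures. So are the systems attached to regular algebraic cuspidal representations of $\GL_n$ over totally real and CM fields. We call the system \emph{fully connected} if the $\Q_\ell$-representation $\bigoplus_{\lambda|\ell}\rho_\lambda$ has connected algebraic monodromy group. By \cite{Se81b}, this condition does not depend on $\ell$ and holds after a finite extension of $K$. For $E=\Q$ it is the usual connectedness.

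B\"ockle and Hui \cite{BH24} isolate one part of $P_v$ that has a global meaning: the \emph{weak abelian part}, whose roots are values of algebraic Hecke characters. The remaining roots should be governed by a motivic Galois group over $E$ \cite{Se94}, and for most $v$ they should be permuted by Galois exactly as the weights of that group are permuted by its Weyl group. We prove this without having a motivic Galois group to start from.

The label (GRH) marks statements whose proof uses the Riemann hypothesis for Dedekind zeta functions. A proof of that hypothesis is given in the recent preprint \cite{ERH}; see also \cite{Liu26}. We have not checked it, so we keep the dependence visible. It enters only in Proposition \ref{exchange}, through the effective Chebotarev theorem.

\begin{thm}[GRH]\label{mainA}
Let $\{\rho_\lambda\}$ be moderate and fully connected. There exist a connected reductive group $\bG\subset\GL_{n,E}$, a finite extension $L/E$, and a set $\cL$ of rational primes of Dirichlet density one with the following properties.
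\begin{enumerate}[(i)]
\item Let $L'/L$ be any finite extension. For all $v$ in a set of natural density one, there is a bijection between the roots of $P_v$ and the weights of $\bG$ on $\overline E^{\,n}$ that preserves multiplicities and identifies the Galois group of $P_v$ over $L'$ with the Weyl group of $\bG$.
\item If $\lambda$ lies above $\cL$, then $\bG_\lambda$ and $\bG\times_E E_\lambda$ are conjugate under $\GL_n(\overline E_\lambda)$.
\end{enumerate}
\end{thm}

\begin{cor}[GRH]\label{factor}
In the situation of Theorem \ref{mainA}, the following hold for a density one set of places $v$.
\begin{enumerate}[(i)]
\item The irreducible factors of $P_v$ over $L$ correspond to the Weyl orbits of weights of $\bG$. The product of the linear factors is the Frobenius polynomial of the weak abelian part.
\item $P_v$ is irreducible over $L$ if and only if, for the places $\lambda$ above $\cL$, the representation of $\bG_\lambda$ on $E_\lambda^n$ is absolutely irreducible and minuscule.
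\end{enumerate}
\end{cor}

Results like Theorem \ref{mainA}(i) are known when one group is given in advance that controls all the $\bG_\lambda$. This is so for families over finite fields with large monodromy \cite{Cha97} and for elements of arithmetic groups \cite{PR09,JKZ13}. The closest earlier result is that of Zywina \cite{Zy14} for abelian varieties satisfying the Mumford--Tate conjecture; a proof of that conjecture has now been announced \cite{OAI26}. These works show that the Galois group lies in the Weyl group and meets all of its conjugacy classes. In our setting neither step is available at the outset.

\subsection{Rational forms of algebraic monodromy groups}
Following Serre \cite{Se94}, B\"ockle and Hui ask in \cite[\S1.2]{BH26} whether the groups $\bG_\lambda$ have a common model over $E$. They construct one for the maximal potentially abelian quotients. The formal characters of $\bG_\lambda$ and of its derived group are independent of $\lambda$ \cite{Se81b,Hu13}. Larsen and Pink \cite{LP92} showed that, on a density one set, the Weyl group depends only on the Frobenius class of $\ell$ in a fixed number field. They obtained more for absolutely irreducible systems, which are also the subject of \cite{Hu25}. Over function fields, $\lambda$-independence follows from the Langlands correspondence \cite{Chi04}.

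\begin{thm}[GRH]\label{mainB}
In Theorem \ref{mainA}, the group $\bG$ can be chosen quasi-split over $E$ and such that, for every $\lambda$ above $\cL$, there is an isomorphism of Lie algebras over $E_\lambda$
$$\operatorname{Lie}(\bG_\lambda)\cong\operatorname{Lie}(\bG)\otimes_E E_\lambda .$$
If the system has no exceptional symmetry, then $\bG_\lambda$ and $\bG\times_EE_\lambda$ are conjugate under $\GL_n(E_\lambda)$ for these $\lambda$.
\end{thm}

\emph{Exceptional symmetry} is defined in \S\ref{s35}. It means that the reflections preserving the formal character generate a group with a factor of type $D_4$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$ that is not contained in the Weyl group of the monodromy.

Two conjectures are recorded in \cite[\S\S1.1, 2.8]{BH24}: that the abelian parts $\rho_\lambda^{\ab}$ form a compatible system, and that $\rho_\lambda^{\ab}$ is $E$-rational when $\bG_\lambda$ is connected. We obtain both above a density one set of primes.

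\begin{cor}[GRH]\label{abelian}
Let $\{\rho_\lambda\}$ be moderate, with $\bG_\lambda$ connected. There is an abelian compatible system $\{\psi_\lambda\}$ defined over $E$, possibly zero, such that $\rho_\lambda^{\ab}\cong\psi_\lambda$ for all $\lambda$ above a Dirichlet density one set of primes.
\end{cor}

The method has two limits. It says nothing about an individual prime outside $\cL$. In the presence of exceptional symmetry, it determines the $E_\lambda$-form of $\bG_\lambda$ only up to isogeny.

\subsection{Structure of the article}
A polynomial $P_v$ determines a point of a maximal torus only up to the symmetry group $\Gamma$ of the formal character. This group can be much larger than the Weyl group, so all comparisons are made one conjugacy class of $\Gamma$ at a time. This framework, and the use of linearly disjoint Frobenius splitting fields in \S\ref{s35}, come from \cite{LP92}. We add three ingredients.
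\begin{itemize}
\item We adjoin square roots of the Frobenius eigenvalues. Once a contribution from class field theory is removed, the resulting Galois group sees the coroot lattice modulo $2$.
\item We prescribe tame ramification in the splitting field of $P_v$. This compares pairs of elements rather than single ones. Prescribing local tori to control a global Galois group is a device of Prasad and Rapinchuk \cite{PR09}.
\item We count pairs $(v,\ell)$ in two orders, which shows that the Galois group is as large as possible.
\end{itemize}
Section \ref{s2} contains the group theory. Section \ref{s3} attaches a finite Galois representation to each $P_v$ and studies it locally. Both sections are unconditional. Section \ref{s4} carries out the counting and proves the results above.

\section{Reflection subgroups up to conjugacy}\label{s2}
We use the classification of reflection subgroups of Weyl groups \cite{Dy52,DPR13}. We also use the following theorem of Springer \cite[Theorems 3.4, 6.2]{Sp74}. Let $W$ be a reflection group with degrees $d_i$. The least common multiple of the characteristic polynomials of its elements is $\prod(T^{d_i}-1)$. For a coset $W\sigma$, with $\sigma$ of finite order normalizing $W$, it is $\prod(T^{d_i}-\epsilon_i)$ for some roots of unity $\epsilon_i$.

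\subsection{Subsystems}\label{s21}
Let $X$ be a lattice with dual $X^\vee$, and let $\Gamma\lhd\Gamma^+$ be finite subgroups of $\GL(X)$. Fix a $\Gamma^+$-invariant inner product on $X_\Q$. The primitive vectors $\alpha\in X$ with $s_\alpha\in\Gamma$ form a reduced root system $\Psi$ with coroots in $X^\vee$. Let $V$ be its span. A component of $\Psi$ is \emph{classical} if it has type $B_r$ ($r\ge1$), $C_r$ ($r\ge3$) or $D_r$ ($r\ge5$). It is \emph{exceptional} if it has type $D_4$, $E_r$, $F_4$ or $G_2$. The remaining components have type $A_r$ with $r\geq2$.

Call $\alpha\in\Psi$ \emph{even} if $\alpha^\vee\in2X^\vee$. An even root is a short root of a component of type $B_r$. All short roots $\pm e_i$ of that component are then even, and we call the component even. The root lattice of an even component is an orthogonal direct summand of $X$, because the $e_i^\vee/2$ form a dual basis. The same holds for a component of type $F_4$, whose root and weight lattices agree. Let $X_0$ be the sum of the root lattices of these two kinds of components, and put
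$$\bA=\Hom(X_0,\Gm),\qquad \bA[2]=X_0^\vee/2X_0^\vee,\qquad \hG=\bA[2]\rtimes\Gamma,\qquad \hG^+=\bA[2]\rtimes\Gamma^+ .$$
The element $(y,\gamma)$ acts on $\bA$ by $a\mapsto y(-1)\gamma(a)$, and $\gamma$ is its \emph{linear part}. Unless another group is named, \emph{conjugate} means conjugate under $\Gamma$ or $\hG$. The \emph{distribution} of a nonempty subset of $\hG^+$ (or $\Gamma^+$) is the image of its uniform probability measure on the set of such conjugacy classes.

A \emph{subsystem} is a reduced root system $\Phi\subset\Psi\cup\{2\alpha:\alpha\text{ even}\}$ that spans $V$. Its roots of the form $2\alpha$ are called \emph{doubled}. Let $\Lambda(\Phi)$ be the image in $\bA[2]$ of the coroot lattice of $\Phi$, and put
$$\hW(\Phi)=\Lambda(\Phi)\rtimes W(\Phi)\subset\hG .$$
This group is normalized by $\bA[2]$. A \emph{twisted subsystem} $(\Phi,\sigma)$ is a subsystem together with a coset $W(\Phi)\sigma$, where $\sigma\in\Gamma^+$ preserves $\Phi$. It is \emph{split} if $\sigma\in W(\Phi)$.

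Each classical component has its usual coordinate \emph{axes}; in type $B_r$ these are the lines of the short roots. The group $\Gamma^+$ acts on the axes by signed permutations. A subsystem partitions the axes into \emph{blocks}. On a block of size $m$, the group $W(\Phi)$ has a factor $W(B_m)$ with $m\ge1$ or $W(D_m)$ with $m\geq 2$.

Let $(y,\gamma)\in\hG^+$ and consider a $\gamma$-stable set of axes. Its \emph{sign} is the product of the signs in the corresponding signed permutation matrix. Its \emph{parity} is the sum of the $\langle e_i,y\rangle\in\Z/2$ over those of its axes that lie in even components. Both are invariant under conjugation. An element of $\Lambda(\Phi)$ has even parity on every block without doubled roots. On the blocks with doubled roots, all combinations of parities occur.

A \emph{piece} of $\Phi$ is a block or a non-classical component of $\Psi$. An \emph{orbit} of $(\Phi,\sigma)$ is an orbit of $\sigma$ on the pieces. For an orbit of $k$ pieces, choose one piece and let $U$ be the factor of $W(\Phi)$ acting on it. We call $U\sigma^k$, restricted to that piece, the \emph{return coset}.

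\subsection{Tests and levels}\label{s22}
Let $q$ be prime to $2|\Gamma^+|$. To each return coset we attach an integer, its \emph{level}, and a \emph{test}: a pair
\begin{equation}\label{tame}
\tau_0\in U,\qquad \varphi_0\in U\sigma^k,\qquad \varphi_0\tau_0\varphi_0^{-1}=\tau_0^q .
\end{equation}
In a Weyl group, $\tau_0$ is conjugate to $\tau_0^q$. So $\varphi_0$ exists whenever the $U$-class of $\tau_0$ is stable under $\sigma^k$. Where $\varphi_0$ is not specified below, this stability holds and any choice is allowed. A tilde marks a root system made of short roots.

\subsubsection{Blocks}\label{blocks}
Let the block have size $m$. If $U=W(D_m)$, the return coset consists of all signed permutations of one sign $\epsilon$. There are three kinds of blocks.
\begin{enumerate}
\item[($D$)] $U=W(D_m)$, with $\epsilon=1$ or $m$ odd. Take for $\tau_0$ an unsigned $m$-cycle, and for $\varphi_0$ an unsigned permutation satisfying the relation in \eqref{tame}, multiplied by $\epsilon$. The level is $3m$.
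\item[($D'$)] $U=W(D_m)$, with $\epsilon=-1$ and $m$ even. Take for $\tau_0$ a product of two negative $(m/2)$-cycles, and let $\varphi_0$ interchange them. Multiplying $\varphi_0$ by one of the cycles adjusts its sign to $-1$. The level is $3m/2+1$.
\item[($B$)] $U=W(B_m)$. Take for $\tau_0$ a negative $m$-cycle, and take $\varphi_0$ of sign $+1$, multiplying it by $\tau_0$ if necessary. The level is $3m+2$.
\end{enumerate}

\subsubsection{Simply laced non-classical components}
In type $A_r$ the group $U$ is the whole Weyl group, the level is $0$, and $\tau_0=1$. In the other types, the possible $U$ up to conjugacy in the Weyl group of the component are as follows. Each list is ordered by strictly increasing number of roots.
\begin{align*}
D_4:&\quad 4A_1,\ D_4\,[6];\\
E_6:&\quad 3A_2,\ A_5{+}A_1\,[5],\ E_6\,[12];\\
E_7:&\quad 7A_1,\ 2A_3{+}A_1\,[4],\ D_4{+}3A_1\,[6],\ A_5{+}A_2\,[5],\ A_7\,[7],\ D_6{+}A_1\,[10],\ E_7\,[18];\\
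E_8:&\quad 8A_1,\ 4A_2\,[3],\ 2A_3{+}2A_1\,[4],\ D_4{+}4A_1\,[6],\ A_5{+}A_2{+}A_1\,[5],\ 2A_4\,[5],\\
&\quad 2D_4\,[6],\ D_5{+}A_3\,[8],\ A_7{+}A_1\,[7],\ D_6{+}2A_1\,[10],\ A_8\,[9],\\
&\quad E_6{+}A_2\,[12],\ D_8\,[14],\ E_7{+}A_1\,[18],\ E_8\,[30].
\end{align*}
The level is the position in the list. For the first entry, $\tau_0=1$. For an entry marked $[d]$, consider the irreducible factors of $U$ that have $d$ as a degree. On each of them let $\tau_0$ be a $d$-cycle (in type $A$) or a Coxeter element (in the other types). On the remaining factors let $\tau_0$ be trivial.

\subsubsection{Type $G_2$}
The levels $1,2,3,4$ are $\tA_2$, $A_2$, $A_1{+}\tA_1$, $G_2$. The element $\tau_0$ is respectively $1$, a long reflection, $-1$, and a rotation of order $6$.

\subsubsection{Type $F_4$}
There are sixteen groups $U$. For five of them the level also depends on the permutation $\varpi$ induced by $\sigma^k$ on the \emph{lines}, that is, on the factors of rank one. We call $4A_1$, $4\tA_1$ and $2A_1{+}2\tA_1$ the \emph{frames}. In levels 3--5, $P$ is the plane spanned by one orbit of $\varpi$. In levels 11--14, $P$ is the plane of the factor $B_2$, and $\tau_0$ has order $4$ on $P$.
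\begin{center}\footnotesize
\begin{tabular}{c|c|c|c|c}
level&$U$&$\varpi$&$\tau_0$&$\varphi_0$\\\hline
1, 2&$4A_1$, $4\tA_1$&$4$-cycle&$1$&unsigned\\
3, 4, 5&the three frames&type $(2,2)$&$-1$ on $P$, $1$ on $P^\perp$&reflections on $P$, $P^\perp$\\
6&$2A_1{+}2\tA_1$&swaps only the short lines&long reflection&\\
7&$2A_1{+}2\tA_1$&swaps only the long lines&short reflection&\\
8, 9&$4A_1$, $4\tA_1$&fixes a line&reflection in that line&unsigned\\
10&$2A_1{+}2\tA_1$&$1$&long times short reflection&\\
11, 12&$B_2{+}2A_1$, $B_2{+}2\tA_1$&$\neq1$&$1$ on $P^\perp$&reflection on $P^\perp$\\
13, 14&$B_2{+}2A_1$, $B_2{+}2\tA_1$&$1$&reflection on $P^\perp$&
\end{tabular}
\end{center}
Here ``unsigned'' means that $\varphi_0$ permutes four roots spanning the lines. Levels 15--25 are, in order,
$$\underline{2B_2},\ \ A_3{+}\tA_1,\ \ \tA_3{+}A_1,\ \ \underline{A_2{+}\tA_2},\ \ \underline{D_4},\ \ \underline{\widetilde D_4},\ \ \underline{B_3}{+}\tA_1,\ \ \underline{C_3}{+}A_1,\ \ \underline{C_4},\ \ \underline{B_4},\ \ \underline{F_4}.$$
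In levels 16 and 17, $\tau_0$ has order $3$. In the others it is a Coxeter element of the underlined part.

\begin{lem}\label{localtest}
Consider two return cosets on the same non-classical component. Suppose that the test $(\tau_0,\varphi_0)$ of the first lies in $U\times U\sigma^k$ for the second. Then the level of the first is at most that of the second, unless the component is $F_4$ and the two groups are $B_4$ and $C_4$, in this order. If both cosets are the groups themselves, the condition on $\varphi_0$ can be dropped.
\end{lem}

\begin{proof}
We check that no test lies in a lower level. In the simply laced lists, the multiplicity of a primitive $d$th root of unity as an eigenvalue of $\tau_0$ is $2$ for $2A_4$ and $2D_4$, and at least $1$ otherwise. In each case it exceeds the number of degrees divisible by $d$ of any earlier entry, so Springer's theorem applies. Type $G_2$ is immediate.

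In type $F_4$, two orthogonal roots of the same length span a plane of type $B_2$. A reflection of that plane interchanging their lines is the reflection in a root of the other length. Also, if an element of a frame commutes with $\varphi_0$, then the set of lines on which it acts by $-1$ is stable under $\varpi$.
\begin{itemize}
\item In level 2, $\varphi_0$ fixes the line of a short root. The fixed space of an element of a coset of level 1 is zero or the line of a long root.
\item The tests of levels 3--5 exclude a $4$-cycle. The two reflections determine the lengths of the lines in $P$ and $P^\perp$, hence the frame.
\item The tests of levels 6--9 force $\varpi$ to fix a line of a given length. This leaves only test 8 in level 6, and test 9 in level 7. In test 8, $\varphi_0$ is trivial, or a short reflection, or of order $3$. A coset of level 6 contains no such element. The other case is symmetric.
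\item The test of level 10 forces $\varpi$ to fix a long line and a short line.
\item The tests of levels 11--14 have order $4$, so they lie in no frame, and they determine $P$. In levels 11 and 12, the reflection $\varphi_0|_{P^\perp}$ determines the length of the interchanged lines. In levels 13 and 14, $\tau_0$ forces $\varpi=1$ and determines the length of the lines.
\item The tests of levels 15, 16, 18, 19, 23 and 25 are excluded from all lower levels by Springer's theorem. So is test 24, except from level 23.
\item By Springer's theorem, test 17 could only lie in level 16, and tests 20--22 only in levels 19--21. The elements of order $3$ in levels 16, 19, 21 rotate a plane of long roots, and those in levels 17, 20, 22 rotate a plane of short roots. Finally, an element of $W(D_4)$ with an eigenvalue of order $6$ is a Coxeter element and fixes no nonzero vector, whereas the Coxeter elements of $B_3$ and $C_3$ do.
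\end{itemize}
The element $\varphi_0$ was used only to rule out cosets with $\varpi\ne1$. This proves the last assertion.
\end{proof}

\subsection{Comparison of twisted subsystems}\label{s23}
Let $(\Phi,\sigma)$ be a twisted subsystem, and let $\ell$ be a prime not dividing $2|\Gamma^+|$. On an orbit of $k$ pieces take the test $(\tau_0,\varphi_0)$ for $q=\ell^k$. Choose $\varphi\in W(\Phi)\sigma$ such that, for every orbit, $\varphi^k$ restricts to $\varphi_0$ on the chosen piece. Define $\tau\in W(\Phi)$ on the $j$th piece of the orbit, $0\le j<k$, as $\varphi^j\tau_0^{\ell^{-j}}\varphi^{-j}$. Then $\varphi\tau\varphi^{-1}=\tau^\ell$.

Consider the simply connected group with root system $\Phi$. It has a factor $\mathrm{Sp}_{2m}$ for each block with doubled roots, and a factor $\mathrm{Spin}_9$ for each $B_4$ inside an $F_4$. Let $z$ be the central element that is nontrivial on these factors and trivial on the others. Write $z=x(-1)$ with $x$ in the coroot lattice. Since $z$ is central, $(x-\tau x)/2$ also lies in the coroot lattice. Put
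$$\hat\tau=\big((x-\tau x)/2,\ \tau\big)\in\hW(\Phi).$$
It fixes the image $p\in\bA$ of $x(\sqrt{-1})$, and $p^2$ is the image of $z$. We call $(\hat\tau,\varphi)$ an \emph{$\ell$-test} of $(\Phi,\sigma)$.

Let $c$ be the number of orbits of blocks, $h$ the sum of the levels of all orbits, and $d$ the number of doubled roots. Put
$$I(\Phi,\sigma)=(-c,h,d)\in\Z^3,$$
and order $\Z^3$ lexicographically.

\begin{prop}\label{compare}
Let $(\hat\tau,\varphi)$ be an $\ell$-test of $(\Phi',\sigma')$, and let $(\Phi,\sigma)$ be a twisted subsystem with $\hat\tau\in\hW(\Phi)$. Suppose that $\varphi\in W(\Phi)\sigma$, or that both twisted subsystems are split. Then $I(\Phi',\sigma')\le I(\Phi,\sigma)$. If equality holds, then $\Phi=w\Phi'$, where $w$ lies in the product of the Weyl groups of those exceptional components of $\Psi$ that are not contained in $\Phi$.
\end{prop}

\begin{proof}
The group $\langle\tau,\varphi\rangle$ is transitive on the axes of each orbit of blocks of $\Phi'$. In the split case $\tau$ alone is transitive. So these axes belong to a single orbit of $\Phi$, and $c'\geq c$. Assume $c'=c$. Then each orbit of $\Phi'$ occupies the same subspace as an orbit of $\Phi$, and we compare their levels.

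Consider an orbit of blocks. All cycles of $\tau$ on it have the same length $e$. Its level for $\Phi'$ is $3e$, $3e+1$ or $3e+2$, according as its kind is $D$, $D'$ or $B$. Let $m$ be the size of the blocks of $\Phi$ in the orbit. Each block is a union of cycles of $\tau$, so $e$ divides $m$. The sign of $\varphi$ on the orbit equals the sign of its return map, for either partition into blocks.
\begin{itemize}
\item If $m\ge3e$, or if $m=2e$ and the kind for $\Phi$ is not $D'$, then the level for $\Phi$ is at least $3e+3$.
\item If $m=2e$ and the kind for $\Phi$ is $D'$, the level for $\Phi$ is $3e+1$. Here $\varphi$ has sign $-1$, so the kind for $\Phi'$ is not $B$.
\item If $m=e$ and the kind for $\Phi$ is $B$, the level for $\Phi$ is $3e+2$.
\item If $m=e$ and the kind for $\Phi$ is not $B$, the cycles of $\tau$ are positive. So the kind for $\Phi'$ is $D$. Then $m$ is odd or $\varphi$ has sign $+1$, so the kind for $\Phi$ is also $D$.
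\end{itemize}
Kind $D'$ does not occur in the split case, so $\varphi$ is not needed there. In every case the level for $\Phi$ is at least that for $\Phi'$. If the levels agree, then so do the kinds and the block sizes, and so do the blocks themselves. Indeed, for kinds $D$ and $B$ the blocks are the cycles of $\tau$. For kind $D'$, the element $\varphi$ permutes the cycles of $\tau$ cyclically, and so it preserves only one partition of them into pairs.

For the other orbits we apply Lemma \ref{localtest}. It remains to exclude $B_4$ for $\Phi'$ and $C_4$ for $\Phi$ on a component of type $F_4$. Work on that component, and let $Y$ be its coroot lattice. The element $\tau$ has characteristic polynomial $T^4+1$, so $(1-\tau)Y$ has index $2$ in $Y$. The coroot lattice of $C_4$ is $\tau$-stable of index $2$, so it equals $(1-\tau)Y$. Hence $\hat\tau$ is conjugate under $\bA[2]$ to $(0,\tau)$, whose fixed points form a group of order $2$. Thus every fixed point of $\hat\tau$ has trivial square. But the coroots of $B_4$ generate $Y$, so $p^2\neq1$. This is a contradiction.

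Therefore $h'\le h$. Assume $h'=h$. Then all levels agree, so $W(\Phi)=wW(\Phi')w^{-1}$ with $w$ as in the statement. On a block of $\Phi'$ with doubled roots, $\tau$ is a negative cycle and $\hat\tau$ fixes a point whose coordinates are $\pm\sqrt{-1}$. Going once around the cycle shows that $\hat\tau$ has odd parity there. So this block has doubled roots in $\Phi$ as well. Hence $d'\le d$, and equality gives $\Phi=w\Phi'$.
\end{proof}

\subsection{Cosets with the same distribution}\label{s24}
Let $(\Phi,\sigma)$ be a twisted subsystem, and let $\hat\sigma\in\hG^+$ be any element with linear part $\sigma$.

\begin{lem}\label{ufd}
The distribution of $W(\Phi)\sigma$ determines $c$ and $h$. The distribution of $\hW(\Phi)\hat\sigma$ also determines $d$ and, for each $k$ and each $m\ge3$, the numbers of $\sigma$-orbits of length $k$ of components of $\Phi$ of type $B_m$ and of type $C_m$.
\end{lem}

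\begin{proof}
We attach a monomial to each $g\in\hG^+$. A cycle of $g$ on the axes contributes a variable that records its length, sign and parity, and the letter $B$, $C$ or $D$ of the components containing it. A cycle of length $k$ on the non-classical components contributes a variable that records $k$ and the isomorphism class of the pair formed by a component in the cycle and the linear part of $g^k$ on it. The monomial depends only on the conjugacy class of $g$. Its average over $\hW(\Phi)\hat\sigma$ is a product of polynomials $Z_O$, one for each orbit $O$.

Each $Z_O$ is irreducible. For an orbit of non-classical components it is a linear form. For an orbit of $k$ blocks of size $m$, it is a nonzero linear form in the variables of length $km$ plus a polynomial in shorter variables. By unique factorization, the distribution determines the multiset of the $Z_O$. The same holds for $W(\Phi)\sigma$ if parities are ignored.

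For an orbit of blocks, $Z_O$ has degree $m$, and its longest variables have length $km$. Both signs occur among these variables exactly when the kind is $B$; otherwise the sign that occurs is $\epsilon$. Both parities occur exactly when the blocks have doubled roots. This gives the level and the type of the blocks.

For an exceptional orbit, $Z_O$ gives $k$ and the distribution of the return coset. Let $\delta$ be the character by which automorphisms of the component act on the product of its positive long roots. The average of $\delta(g)/\det(1-tg)$ over the return coset is, up to sign, the graded trace of $\sigma^k$ on the $\delta$-semi-invariant polynomials of $U$. These form a free module of rank one over the invariants, generated in degree equal to the number of long reflections in $U$ \cite{Sta77}. So this number is determined, and likewise the number of short reflections.

These two numbers distinguish the groups $U$ in each list of \S\ref{s22}. In type $F_4$ the sixteen pairs are $(2,2)$, $(3,3)$, $(4,4)$, $(12,12)$, and $(4,0)$, $(4,2)$, $(6,1)$, $(12,0)$, $(6,4)$, $(12,4)$ with their reverses. In levels 1--14, the average of $1/\det(1-tg)$ is $\prod(1-t^{2j})^{-1}$ over the cycle lengths $j$ of $\varpi$, times a fixed factor for $B_2$ if present. This gives the cycle type of $\varpi$. A coset of level 6 contains long reflections, and one of level 7 does not. So the level is determined. Finally, components $B_m$ or $C_m$ with $m\geq3$ occur only as blocks or inside an $F_4$, and in the latter case they are read off from $U$.
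\end{proof}

\begin{prop}\label{recognize}
Let $N$ be a subgroup of $\hG$ with the same distribution as $\hW(\Phi)$. Then $N=\hW(\Phi')$ for a conjugate $\Phi'$ of $\Phi$. Every element of $\hG^+$ that normalizes $N$ has linear part preserving $\Phi'$.
\end{prop}

\begin{proof}
Put $W=W(\Phi)$ and let $\overline N$ be the linear part of $N$. Comparing the mass of the identity gives $|N|=|\hW(\Phi)|$ and $|\overline N|=|W|$. So $N$ and $\hW(\Phi)$ meet each conjugacy class in the same number of elements, and so do $\overline N$ and $W$.

Let $R$ be the subgroup of $\overline N$ generated by reflections. Every element of $R$ is conjugate into $W$. By Springer's theorem, $\prod(T^{d_i(R)}-1)$ divides $\prod(T^{d_i(W)}-1)$. The two polynomials have the same degree, because $R$ and $W$ contain equally many reflections. So they are equal, the degrees $d_i$ agree, and $|R|=|W|$. Hence $\overline N=R$, and its roots span $V$.

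For $\alpha\in\Psi$ let $y_\alpha\in\bA[2]$ be the image of $\alpha^\vee/2$ if $\alpha$ is even, and of $\alpha^\vee$ otherwise. The two sets
$$\mathcal R_1=\{(0,s_\alpha):\alpha\in\Psi\}\cup\{(y_\alpha,s_\alpha):\alpha\text{ not even}\},\qquad \mathcal R_2=\{(y_\alpha,s_\alpha):\alpha\text{ even}\}$$
are stable under conjugation by $\hG^+$. The group $\hW(\Phi)$ contains every element of $\mathcal R_1$ with linear part in $W$. By counting, $N$ contains every element of $\mathcal R_1$ with linear part in $\overline N$.

Let $\Phi'$ consist of the $\alpha\in\Psi$ with $s_\alpha\in\overline N$, where an even $\alpha$ is replaced by $2\alpha$ if $(y_\alpha,s_\alpha)\in N$. This is a subsystem, it is preserved by the normalizer of $N$, and $\hW(\Phi')\subset N$. Counting elements of $\mathcal R_2$ gives $d'=d$, and Lemma \ref{ufd} gives $c'=c$ and $h'=h$. The element $\hat\tau$ of a test of $(\Phi',1)$ lies in $N$, so it is conjugate into $\hW(\Phi)$. By Proposition \ref{compare}, $\Phi'$ is conjugate to $\Phi$. Comparing orders gives $N=\hW(\Phi')$.
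\end{proof}

\begin{prop}\label{dynkin}
Suppose that $\hW(\Phi)\hat\sigma$ and $\hW(\Phi')\hat\sigma'$ have the same distribution. Let $V_1$ be spanned by a set of components of $\Psi$ that is stable under $\Gamma$ and $\sigma$. Then the Dynkin diagrams of $\Phi\cap V_1$ and $\Phi'\cap V_1$ are isomorphic, compatibly with the automorphisms induced by $\sigma$ and $\sigma'$.
\end{prop}

\begin{proof}
Note that $\sigma'\in\Gamma\sigma$, so $\sigma'$ preserves $V_1$. Regard a characteristic polynomial on $V_1$ as a monomial, with one variable for each cyclotomic polynomial. Its average over $W(\Phi)\sigma$ is a product of polynomials $Z$, one for each $\sigma$-orbit of irreducible components of $\Phi\cap V_1$. Consider an orbit of $k$ components of rank $r$ with Weyl group $W_1$. The monomials of $Z$ are the polynomials $Q(T^k)$, where $Q$ runs through the characteristic polynomials on the coset $W_1\sigma^k$.

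The mean of the polynomials $Q$ is $T^r$, since $W_1$ has no invariants in the positive exterior powers of its reflection representation. So they have no common root, and no variable divides $Z$. Let $h_1$ be the twisted Coxeter number of the coset. Exactly one $Q$ has a primitive $h_1$th root of unity as a root, and that root is simple \cite[\S7]{Sp74}. So some variable occurs in exactly one monomial of $Z$, and to the first power. It follows that $Z$ is irreducible. Hence the multiset of the $Z$ is determined by the distribution.

From $Z$ we recover $k$ as the largest integer such that all its monomials are polynomials in $T^k$; this holds because some element of the coset has nonzero trace. We then recover $r$, and Springer's theorem gives the number of roots. Rank and number of roots determine an irreducible root system, except for the pairs $B_r,C_r$ and the coincidence of $E_6$ with $B_6$. Type $E_6$ is recognized by an eigenvalue of order $9$ or $18$. The largest multiplicity of the eigenvalue $1$ is the number of orbits of $\sigma^k$ on the Dynkin diagram, and this determines the diagram automorphism up to conjugacy. Types $B_r$ and $C_r$ are separated by Lemma \ref{ufd}, whose proof applies unchanged to the cycles lying in $V_1$.
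\end{proof}

\section{Galois representations attached to Frobenius polynomials}\label{s3}
In this section $\{\rho_\lambda\}$ is any fully connected semisimple Serre compatible system, and $E\subset\Qbar$.

\subsection{A common maximal torus}\label{s31}
Let $\Theta_\ell=\bigoplus_{\lambda|\ell}\rho_\lambda$, regarded over $\Q_\ell$. These representations form a $\Q$-rational compatible system. Let $\bH_\ell$ be the algebraic monodromy group of $\Theta_\ell$. By \cite[Theorem 1.1(ii)]{BH26}, the maximal abelian quotients of the $\bH_\ell$ have faithful representations that form an abelian $\Q$-rational compatible system. By \cite[Chapter III]{Se98} and the theorem of Waldschmidt, as recalled in \cite[\S2.4]{BH24}, this system is a sum of algebraic Hecke characters. Let $\Xi$ be the set of these characters. It is stable under $\Gal_\Q$.

Put $J=(\Hom(E,\Qbar)\times\{1,\dots,n\})\sqcup\Xi$. The group $\Omega=\prod_{\eta:E\to\Qbar}S_n$ permutes $J$ and fixes $\Xi$ pointwise. Let $\Omega^+$ be generated by $\Omega$ and the permutations of $J$ induced by $\Gal_\Q$. For $v\notin S$, the roots of the polynomials $\eta(P_v)$ and the values $\xi(v)$, $\xi\in\Xi$, define an $\Omega$-orbit in $\Gm^J(\Qbar)$.

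Let $\iota:\Qbar\to\Qbar_\ell$ be an embedding. Taking eigenvalues embeds a maximal torus of $\bH_\ell\times\Qbar_\ell$ as a subtorus $\bT$ of $\Gm^J$, well defined up to $\Omega$. By the Chebotarev theorem, $\Omega\bT$ is the Zariski closure of the orbits above, even after finitely many $v$ are removed. So one torus $\bT$, split over $\Q$, serves for all $\ell$ and $\iota$.

Let $X$ be the character lattice of $\bT$. Let $\Gamma\lhd\Gamma^+$ be the images in $\GL(X)$ of the stabilizers of $\bT$ in $\Omega$ and $\Omega^+$. We apply the notation of \S\ref{s2} to these groups. The roots of $\bH_\ell$ form a root system $\Phi_\iota\subset X$ with $W(\Phi_\iota)\subset\Gamma$. The fixed space of $W(\Phi_\iota)$ in $X_\Q$ is spanned by $\Xi$, which $\Gamma$ fixes. So $\Phi_\iota$ spans $V$. Its coroots are integral, so it is a subsystem. If $\bH_\ell$ is unramified, the action of the arithmetic Frobenius on the root datum gives a twisted subsystem $(\Phi_\iota,\sigma_\iota)$, well defined up to conjugacy.

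\subsection{Square roots of eigenvalues}\label{s32}
Call $t\in\bT$ \emph{regular} if the following hold: its stabilizer in $\Gamma^+$ is trivial; every $\omega\in\Omega^+$ with $\omega t\in\bT$ preserves $\bT$; and coordinates that differ on $\bT$ differ at $t$. These conditions define a dense open subset. Call $v\notin S$ \emph{regular} if its orbit contains a regular point $t_v\in\bT(\Qbar)$. Regular places have natural density one \cite{Se81a}.

Let $v$ be regular, and choose a square root $b_v\in\bA(\Qbar)$ of the image of $t_v$. For $g\in\Gal_\Q$ there is a unique $r_v(g)\in\hG^+$, with linear part $\bar r_v(g)$, such that
$$g(t_v)=\bar r_v(g)^{-1}t_v,\qquad g(b_v)=r_v(g)^{-1}b_v .$$
This defines a homomorphism $r_v:\Gal_\Q\to\hG^+$, unique up to conjugacy. For $\chi\in X$ we have
\begin{equation}\label{roots}
g(\chi(t_v))=(\bar r_v(g)\chi)(t_v).
\end{equation}

There is a local version. Let $\overline\bH_\ell$ be the quotient of $\bH_\ell$ by its connected centre. A regular semisimple element $a\in\overline\bH_\ell(\Q_\ell)$ determines a maximal torus of $\bH_\ell$ over $\Q_\ell$. After conjugating that torus to $\bT$, the Galois action on its characters gives a homomorphism $\bar r_a:\Gal_{\Q_\ell}\to\Gamma^+$. Since $X_0\subset V$, the element $a$ has an image in $\bA$. A square root of this image lifts $\bar r_a$ to $r_a:\Gal_{\Q_\ell}\to\hG^+$ as above. The conjugacy class of $r_a$ is locally constant in $a$, because a nearby element is conjugate to $a$ times a square in the same torus.

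The embedding $\iota$ identifies $\Gal_{\Q_\ell}$ with a subgroup of $\Gal_\Q$. Let $\Fr_\iota$ be a Frobenius element in it. For regular $v\nmid\ell$, let $a_v$ be the image of $\Frob_v$ in $\overline\bH_\ell(\Q_\ell)$. Compatibility of the system gives
\begin{equation}\label{localglobal}
r_v|_{\Gal_{\Q_\ell}}\ \text{ is conjugate to }\ r_{a_v}.
\end{equation}

\subsection{Large images}\label{s33}
Let $\bH_\ell^{\ssc}$ be the simply connected cover of $\overline\bH_\ell$. Only finitely many root data occur, so there is an integer $M\geq1$ that kills the kernel of this cover for every $\ell$. Let $\Delta_\ell$ be the image of $\Gal_K$ in $\overline\bH_\ell(\Q_\ell)$.

By Larsen's theorem \cite[Theorem 3.17]{La95}, there is a set $\cP$ of primes of Dirichlet density one with the following property. For $\ell\in\cP$, the preimage in $\bH_\ell^{\ssc}(\Q_\ell)$ of the image of $\Gal_K$ in the adjoint group is $\cH_\ell(\Z_\ell)$, for a semisimple simply connected model $\cH_\ell$ over $\Z_\ell$. We remove finitely many primes from $\cP$ whenever convenient. In particular we assume that $\bH_\ell$ is unramified, that $\cH_\ell(\Z_\ell)$ is perfect, that $\ell\geq7$, and that $\ell$ is prime to $S$, to $M|\Gamma^+|$ and to the discriminants of all fixed number fields. Let $\Delta_\ell^0$ be the image of $\cH_\ell(\Z_\ell)$ in $\overline\bH_\ell(\Q_\ell)$.

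\begin{lem}\label{large}
For $\ell\in\cP$, the group $\Delta_\ell^0$ is the intersection of $\Delta_\ell$ with the image of $\bH_\ell^{\ssc}(\Q_\ell)$, and $\Delta_\ell/\Delta_\ell^0$ is abelian and killed by $M$. For distinct $\ell_1,\dots,\ell_k\in\cP$, the closed commutator subgroup of $\Gal_K$ maps onto $\prod_j\Delta^0_{\ell_j}$.
\end{lem}

\begin{proof}
Every element of $\Delta_\ell^0$ is a central multiple of an element of $\Delta_\ell$. As $\Delta_\ell^0$ is perfect, it lies in the closed commutator subgroup of $\Delta_\ell$. Conversely, a lift to $\bH_\ell^{\ssc}(\Q_\ell)$ of an element of $\Delta_\ell$ lies in $\cH_\ell(\Z_\ell)$ by the definition of that group. The cokernel of $\bH_\ell^{\ssc}(\Q_\ell)\to\overline\bH_\ell(\Q_\ell)$ is abelian and killed by $M$. This proves the first sentence, and the second for $k=1$. The simple quotients of $\Delta_\ell^0$ are of Lie type in characteristic $\ell$, so Goursat's lemma gives the general case.
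\end{proof}

For $\iota$ above $\ell\in\cP$, let $\mu_\iota$ be the distribution of the coset $\hW(\Phi_\iota)(0,\sigma_\iota)$. Only finitely many measures $\mu_\iota$ occur.

\begin{lem}\label{local}
Let $\iota$ lie above $\ell\in\cP$.
\begin{enumerate}[(i)]
\item Let $(\hat\tau,\varphi)$ be an $\ell$-test of $(\Phi_\iota,\sigma_\iota)$. There is a regular semisimple $a\in\Delta_\ell^0$ such that $r_a$ is tame and, up to conjugacy, sends a generator of tame inertia to $\hat\tau$ and a Frobenius element to an element with linear part $\varphi$.
\item If $a\in\cH_\ell(\Z_\ell)$ has regular semisimple reduction, then $r_a$ is unramified, and $r_a(\Fr_\iota)$ is conjugate into $\hW(\Phi_\iota)(0,\sigma_\iota)$. Its class depends only on the reduction of $a$. Such reductions form a proportion $1-O(\ell^{-1})$ of $\cH_\ell(\F_\ell)$, and on them the class has distribution $\mu_\iota+O(\ell^{-1/2})$.
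\end{enumerate}
\end{lem}

\begin{proof}
Let $\bT^{\ssc}$ be the split torus whose cocharacter lattice is the coroot lattice of $\Phi_\iota$, and put $W=W(\Phi_\iota)$. The adjoint quotient $\mathcal C$ of $\cH_\ell$ is $\bT^{\ssc}/W$ twisted by $\sigma_\iota$. The map from the regular elements of $\cH_\ell$ to $\mathcal C$ is smooth and surjective, and each geometric fibre is a single conjugacy class \cite{St65}. By Lang's theorem and Hensel's lemma, $\cH_\ell(\Z_\ell)\to\mathcal C(\Z_\ell)$ is surjective.

(i) The pair $(\tau,\varphi)$ defines a tame action of $\Gal_{\Q_\ell}$ on $\bT^{\ssc}$, hence a twisted torus $\bT'$ over $\Q_\ell$. The element $z$ of \S\ref{s23} lies in $\bT'(\Q_\ell)$. Choose $u\in\bT'(\Q_\ell)$ close to $1$ such that $zu^2$ is killed by no root. Then $zu^2$ defines a point of $\mathcal C(\Z_\ell)$. Lift this point to $\cH_\ell(\Z_\ell)$, and let $a$ be the image of the lift. Then $\bar r_a$ is the given action. We may compute $r_a$ with the square root $p\bar u$, where $\bar u$ is the image of $u$ in $\bA$. The point $p$ is fixed by inertia and by $\hat\tau$. So the generator of tame inertia maps to $\hat\tau$.

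(ii) Over the regular semisimple locus, the map $\bT^{\ssc}\to\bT^{\ssc}/W$ induced by $t\mapsto t^2$ is a geometrically connected \'etale cover with group $\bT^{\ssc}[2]\rtimes W$. This group maps onto $\hW(\Phi_\iota)$. The class of $r_a(\Fr_\iota)$ is the image of the Frobenius class of the reduction of $a$ in this cover, twisted by $\sigma_\iota$. Each regular semisimple point of $\mathcal C(\F_\ell)$ has $\ell^{|\Phi_\iota|}(1+O(\ell^{-1}))$ preimages in $\cH_\ell(\F_\ell)$. The assertion now follows from the Lang--Weil estimates for the twists of the cover. The constants are uniform because only finitely many covers occur.
\end{proof}

\subsection{Marked places}\label{s34}
Lemma \ref{local} concerns $\Delta_\ell^0$, while Frobenius elements lie in $\Delta_\ell$. Class field theory accounts for the difference.

Choose a modulus $\mathfrak m$ of $K$, supported on $S$ and the real places, such that every $\pi\equiv1\bmod\mathfrak m$ is an $M$th power at all these places. Let $U_{\mathfrak m}$ be the group of units congruent to $1$ modulo $\mathfrak m$. In each nontrivial ray class choose a regular place $v_0$, and for the trivial class put $v_0=(1)$. We assume that no $v_0$ divides a prime of $\cP$.

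A \emph{marked place} is a pair $u=(v,\pi)$. Here $v$ is regular, and $\pi\equiv1\bmod\mathfrak m$ is a generator of $vv_0^{-1}$ taken modulo $U_{\mathfrak m}^M$, where $v_0$ represents the class of $v$. Every regular $v$ has the same finite number of markings. We call $u$ \emph{principal} if $v_0=(1)$. Put
$$Z_\pi=\{(\zeta_\kappa)_{\kappa:K\to\Qbar}:\ \zeta_\kappa^M=\kappa(\pi)\}.$$
This is the fibre over $\pi$ of the $M$th power map of $\mathrm{Res}_{K/\Q}\Gm$, so it is a finite $\Gal_\Q$-set. Let $\ell\in\cP$ be prime to $v$. Then $Z_\pi$ is unramified at $\ell$. The number $\omega_\ell(\pi)$ of its points fixed by Frobenius at $\ell$ is the number of $M$th roots of $\pi$ in $(\mathcal O_K/\ell)^\times$.

Let $L_0$ be a number field, Galois over $\Q$, that contains $K$, $E$, the values of the characters in $\Xi$, and all $M$th roots of the coordinates of the points $t_{v_0}$. Then $r_v(\Gal_{L_0})\subset\hG$ for every regular $v$.

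\begin{lem}\label{cft}
Let $u=(v,\pi)$ be a marked place and let $\ell\in\cP$ be prime to $v$. Suppose that $u$ is principal or that $\ell$ splits completely in $L_0$. If $\omega_\ell(\pi)\neq0$, then $a_v\in\Delta_\ell^0$.
\end{lem}

\begin{proof}
The character $\Gal_K\to\Delta_\ell/\Delta_\ell^0$ is killed by $M$ and unramified outside $S$ and $\ell$. The element $\pi$ is an $M$th power at $S$, at $\ell$ and at infinity. By Artin reciprocity the character is trivial on $vv_0^{-1}$. This settles the principal case. If $v_0\ne(1)$ and $\ell$ splits completely in $L_0$, then $a_{v_0}$ is an $M$th power in a split maximal torus. So it lifts to $\bH_\ell^{\ssc}(\Q_\ell)$, and it lies in $\Delta_\ell^0$ by Lemma \ref{large}.
\end{proof}

We say that $u=(v,\pi)$ \emph{realizes a test at $\iota$} if $v\nmid\ell$, $\omega_\ell(\pi)\ne0$, and $r_v|_{\Gal_{\Q_\ell}}$ has the form described in Lemma \ref{local}(i).

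\begin{lem}\label{prescribe}
Let $\iota_1,\dots,\iota_k$ lie above distinct primes $\ell_1,\dots,\ell_k\in\cP$. The principal marked places that realize a test at every $\iota_j$ have positive lower natural density.
\end{lem}

\begin{proof}
Put $\mathfrak n=\ell_1\cdots\ell_k$. The Galois group of $\overline K$ over the ray class field of modulus $\mathfrak{mn}$ contains the commutator subgroup of $\Gal_K$. So its image contains $\prod\Delta^0_{\ell_j}$, by Lemma \ref{large}. By the Chebotarev theorem, a positive proportion of regular places $v$ have a generator $\pi\equiv1\bmod\mathfrak{mn}$ and have Frobenius as close as we wish, at each $\ell_j$, to the element given by Lemma \ref{local}(i). Now use \eqref{localglobal} and the local constancy of $r_a$.
\end{proof}

\subsection{Split primes}\label{s35}
Let $L\supset L_0$ be a number field that is Galois over $\Q$. The conjugacy class of $(\Phi_\iota,\sigma_\iota)$ depends only on $\iota|_L$, and so does that of $r_v(\Fr_\iota)$ when $r_v$ is unramified at $\ell$. For $s\in\Gal(L/\Q)$, let $\cI_s$ be the set of embeddings $\iota:L\to\Qbar_\ell$, with $\ell\in\cP$, such that $\Fr_\iota|_L=s$. We measure subsets of $\cI_s$ by Dirichlet density, giving $\iota$ the weight $1/\ell$.

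\begin{prop}\label{split}
There exist a field $L$ as above and a subsystem $\Phi_0$ such that $(\Phi_\iota,\sigma_\iota)$ is conjugate to $(\Phi_0,1)$ for a density one set of $\iota\in\cI_1$. The same then holds for every larger $L$.
\end{prop}

\begin{proof}
Consider the finitely many conjugacy classes of split twisted subsystems that occur as $(\Phi_\iota,\sigma_\iota)$ above infinitely many $\ell\in\cP$. By Lemma \ref{prescribe}, choose principal marked places $u_j=(v_j,\pi_j)$, $j\geq1$, each of which realizes a test for every one of these classes. Use disjoint sets of primes for different $j$. Let $K_j$ be the Galois extension of $\Q$ cut out by $r_{v_j}$ and $Z_{\pi_j}$. The degrees of the $K_j$ are bounded.

There are a field $L\supset L_0$, Galois over $\Q$, and an infinite subsequence along which the fields $LK_j$ are linearly disjoint over $L$. To see this, start with $L=L_0$ and select linearly disjoint members one at a time. If the process stops, replace $L$ by the compositum of the selected fields. This lowers $[LK_j:L]$ for all remaining $j$, so it happens only finitely often.

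Put $N_j=r_{v_j}(\Gal_{L(Z_{\pi_j})})\subset\hG$. After passing to a further subsequence, $N_j=N$ is constant and the primes used for the tests are unramified in $L$. They are also unramified in $L(Z_{\pi_j})$. So $N$ contains a conjugate of the element $\hat\tau$ of a test for each of the classes above.

Fix $g\in N$. For each $j$, consider the condition on $\iota\in\cI_1$ that $\Fr_\iota$ acts trivially on $Z_{\pi_j}$ and that $r_{v_j}(\Fr_\iota)$ is conjugate to $g$. By the Chebotarev theorem, these conditions are independent and their densities are bounded below by a positive constant. For each $j$, discard the finitely many $\ell$ at which $t_{v_j}$ is not integral or has reduction killed by an element of $\Psi\cup2\Psi$, and those dividing $q_{v_j}$. A density one set of $\iota$ still satisfies one of the conditions. For such $\iota$, Lemma \ref{cft}, Lemma \ref{local}(ii) and \eqref{localglobal} show that $g$ is conjugate into $\hW(\Phi_\iota)(0,\sigma_\iota)$.

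So, on a density one subset of $\cI_1$, this holds for all $g\in N$. Taking $g=1$ shows that $(\Phi_\iota,\sigma_\iota)$ is split there. Remove finitely many more $\iota$, so that only the classes above occur. For any two remaining embeddings $\iota$ and $\iota'$, a test element of $\Phi_\iota$ is conjugate into $N$, hence into $\hW(\Phi_{\iota'})$. The same holds with $\iota$ and $\iota'$ interchanged. By Proposition \ref{compare}, $\Phi_\iota$ and $\Phi_{\iota'}$ are conjugate.
\end{proof}

We say that the system has \emph{no exceptional symmetry} if $\Phi_0$ contains every exceptional component of $\Psi$.

\section{Moderate systems}\label{s4}
From now on the system is moderate and we use GRH. Let $L$ and $\Phi_0$ be as in Proposition \ref{split}, and let $\mu_1$ be the distribution of $\hW(\Phi_0)$.

We need the effective Chebotarev theorem in the following form \cite[\S2.4]{Se81a}. Let $F'/F$ be a Galois extension of number fields of degree $D$, with $F$ fixed. Let $R$ be the product of the rational primes that ramify in $F'$. Then the number of places of $F$ of norm at most $x$ with Frobenius in a conjugation-stable set $C$ is
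\begin{equation}\label{cheb}
\frac{|C|}{D}\operatorname{Li}(x)+O\big(|C|\,x^{1/2}\log(xDR)\big).
\end{equation}

\subsection{Counting in two orders}\label{s41}
Let $k\in\{1,2\}$ and let $f_1,\dots,f_k$ be indicator functions of conjugation-stable subsets of $\hG^+$. For a tuple $\mathbf u=(u_1,\dots,u_k)$ of marked places and $s\in\Gal(L/\Q)$, put
$$\nu_{\mathbf u,s}(f_1,\dots,f_k)=\text{the mean of }\ \prod_{j=1}^k|Z_{\pi_j}^{\,g}|\,f_j(r_{v_j}(g))\ \text{ over }\{g\in\Gal_\Q:g|_L=s\}.$$
The function being averaged factors through a Galois group of bounded order. So $\nu_{\mathbf u,s}$ takes only finitely many values as $\mathbf u$ varies.

Let $\cI_s(y)$ be the part of $\cI_s$ above the primes $\ell\le y$. Let $p_\iota$ be the probability weights on $\cI_s(y)$ proportional to $1/\ell$. The normalizing sum has order $\log\log y$.

\begin{prop}\label{exchange}
Fix a ray class modulo $\mathfrak m$ and $s\in\Gal(L/\Q)$, with $s=1$ if the class is nontrivial. There is a constant $B$ with the following property. As $y\to\infty$, all but a proportion $o(1)$ of the $k$-tuples $\mathbf u$ of marked places in this class, of norm at most $y^B$, satisfy
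\begin{equation}\label{identity}
\nu_{\mathbf u,s}(f_1,\dots,f_k)=\sum_{\iota\in\cI_s(y)}p_\iota\prod_{j=1}^k\mu_\iota(f_j)+o(1).
\end{equation}
\end{prop}

\begin{proof}
For a marked place $u$, put $Y_\iota(u,f)=\omega_\ell(\pi)f(r_v(\Fr_\iota))$. Set this to zero if $v|\ell$ or if $r_v$ is ramified at $\ell$. These numbers are uniformly bounded. We evaluate
$$\Sigma(\mathbf u)=\sum_{\iota\in\cI_s(y)}p_\iota\prod_jY_\iota(u_j,f_j)$$
in two ways.

\emph{Fixed $\mathbf u$.} The field cut out by $L$, the $r_{v_j}$ and the $Z_{\pi_j}$ has bounded degree. The coordinates of $t_{v_j}$ have logarithmic height $O(\log y)$, because the system is moderate. The set $Z_{\pi_j}$ is unramified outside $q_{v_j}$ and a fixed set of primes. So the logarithm of the discriminant of this field is $O(\log y)$. The ramified primes, the primes dividing some $q_{v_j}$, and the primes below $(\log y)^3$ contribute $O(\log\log\log y)$ to $\sum1/\ell$. The primes outside $\cP$ contribute $o(\log\log y)$. Apply \eqref{cheb} over $\Q$ and partial summation in the range $(\log y)^3\leq\ell\leq y$. Uniformly in $\mathbf u$, this gives
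$$\Sigma(\mathbf u)=\nu_{\mathbf u,s}(f_1,\dots,f_k)+o(1).$$

\emph{Fixed primes.} Write $\mathbb E$ for the mean over the marked places in the class of norm at most $y^B$. Let $\iota,\iota'\in\cI_s(y)$ lie above distinct primes $\ell,\ell'$. We claim that, if $B$ is large, then uniformly
\begin{equation}\label{moment}
\mathbb E\,[Y_\iota(u,f)Y_{\iota'}(u,f')]=\mu_\iota(f)\mu_{\iota'}(f')+O(\ell^{-1/2}+\ell'^{-1/2})+o(1).
\end{equation}

Let $C$ be the quotient of $(\mathcal O_K/\ell\ell')^\times$ by the $M$th powers and the image of $U_{\mathfrak m}$. The product $\omega_\ell(\pi)\omega_{\ell'}(\pi)$ is the sum of $\chi(\pi)$ over the characters of $(\mathcal O_K/\ell\ell')^\times$ killed by $M$. So its mean over the markings of a given $v$ is $|C|$ if $\pi$ is trivial in $C$, and $0$ otherwise. By class field theory there is an abelian extension $K_C/K$, of degree $|C|$ over the ray class field of $\mathfrak m$, such that $\pi$ is trivial in $C$ exactly when $v$ and $v_0$ have the same Artin symbol in $K_C$.

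This condition defines a coset of $\Gal_{K_C}$ in $\Gal_K$. By Lemma \ref{cft} and the density of Frobenius elements, the coset maps into $\Delta_\ell^0\times\Delta_{\ell'}^0$. By Lemma \ref{large} it maps onto this group, and so Haar measure maps to Haar measure.

Let $\Delta^1_\ell$ be the image in $\Delta_\ell^0$ of the kernel of $\cH_\ell(\Z_\ell)\to\cH_\ell(\F_\ell)$. It is the largest normal pro-$\ell$ subgroup of $\Delta_\ell^0$, so it is normal in $\Delta_\ell$. Its index there is $\ell^{O(1)}$. Apply \eqref{cheb} to the extension of $K$ cut out by $K_C$, $\Delta_\ell/\Delta_\ell^1$ and $\Delta_{\ell'}/\Delta_{\ell'}^1$. It has degree $y^{O(1)}$, so the relative error is $o(1)$ for $B$ large. The places that are not regular are negligible, independently of $\ell$ and $\ell'$. Now Lemma \ref{local}(ii) and \eqref{localglobal} give \eqref{moment}. The same argument with one prime gives $\mathbb E\,Y_\iota(u,f)=\mu_\iota(f)+O(\ell^{-1/2})+o(1)$.

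The entries of $\mathbf u$ are independent. The pairs $(\iota,\iota')$ with $\ell=\ell'$ have total weight $o(1)$, and $\sum p_\iota\ell^{-1/2}=o(1)$. So the mean of $\Sigma(\mathbf u)$ is the right side of \eqref{identity}, and its variance is $o(1)$. Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Generic places}\label{s42}
For a marked place $u=(v,\pi)$, choose $\zeta\in Z_\pi$ and put
$$N_{u,s}=\{r_v(g):g\in\Gal_\Q,\ g|_L=s,\ g\zeta=\zeta\}.$$
Then $N_u:=N_{u,1}$ is a subgroup of $\hG$. If $\Gal_L$ is transitive on $Z_\pi$, then each $N_{u,s}$ is a coset of $N_u$ in its normalizer, and its distribution is $\nu_{u,s}$.

\begin{prop}\label{generic}
\begin{enumerate}[(i)]
\item For each $s$ there is a measure $\mu_s$ such that $\mu_\iota=\mu_s$ for a density one set of $\iota\in\cI_s$.
\item The marked places $u$ with the following properties have natural density one: $\Gal_L$ is transitive on $Z_\pi$; the group $N_u$ equals $\hW(\Phi_u)$ for a conjugate $\Phi_u$ of $\Phi_0$; and, if $u$ is principal, $N_{u,s}$ has distribution $\mu_s$ for every $s$.
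\end{enumerate}
\end{prop}

We call the marked places in (ii) \emph{generic}.

\begin{proof}
(i) For $s=1$ this is Proposition \ref{split}. Apply Proposition \ref{exchange} to pairs of principal marked places. Since $\nu_{\mathbf u,1}$ takes finitely many values, almost all pairs satisfy $\nu_{\mathbf u,1}=\mu_1\otimes\mu_1$ exactly. Take such a pair that also satisfies \eqref{identity} for every $s$ and all $f_1,f_2$.

By Burnside's lemma, the total mass of $\nu_{\mathbf u,1}$ is the number of orbits of $\Gal_L$ on $Z_{\pi_1}\times Z_{\pi_2}$. So there is one orbit. Let $N\subset\hG\times\hG$ be the image under $(r_{v_1},r_{v_2})$ of the stabilizer in $\Gal_L$ of a point. It has distribution $\mu_1\otimes\mu_1$. Hence it has order $|\hW(\Phi_0)|^2$, and each of its projections has order $|\hW(\Phi_0)|$. So $N$ is the product of its projections.

For every $s$, the measure $\nu_{\mathbf u,s}$ is the distribution of a coset of $N$, so it is a product measure. Apply \eqref{identity} to $(f,f)$, $(f,1)$ and $(1,f)$. This gives
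$$\sum p_\iota\,\mu_\iota(f)^2=\Big(\sum p_\iota\,\mu_\iota(f)\Big)^2+o(1).$$
Only finitely many measures $\mu_\iota$ occur. So, for each large $y$, one of them has weight $1-o(1)$ in $\cI_s(y)$. The weights change by $o(1)$ when $y$ increases by $1$. Hence this measure is eventually independent of $y$.

(ii) Apply Proposition \ref{exchange} with $k=1$ to each ray class, and use (i). For a density one set of $u$ we get $\nu_{u,1}=\mu_1$, and also $\nu_{u,s}=\mu_s$ for all $s$ if $u$ is principal. Transitivity follows from the total mass, as before. The description of $N_u$ is Proposition \ref{recognize}.
\end{proof}

\subsection{Proofs of Theorems \ref{mainA} and \ref{mainB}}\label{s43}

\subsubsection{Construction of $\bG$}
Remove a set of density zero from each $\cI_s$, so that two conditions hold: $\mu_\iota=\mu_s$ on $\cI_s$, and every conjugacy class of twisted subsystems that occurs in $\cI_s$ does so above infinitely many primes. Let $\cL$ be the set of $\ell\in\cP$ above which nothing was removed. It has Dirichlet density one.

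For each $s$ and each class that occurs in $\cI_s$, choose an embedding in $\cI_s$ that represents it. Use distinct primes for all these choices. By Lemma \ref{prescribe} and Proposition \ref{generic}, there is a generic principal marked place $u=(v,\pi)$ that realizes a test at every chosen embedding. Put $\Phi=\Phi_u$ and $W=W(\Phi)$. By Proposition \ref{recognize}, the linear part of $N_{u,s}$ is a coset $W\sigma_s$ that preserves $\Phi$. The map $s\mapsto W\sigma_s$ is a homomorphism, so it gives an action of $\Gal(L/\Q)$ on the based root datum of $(X,\Phi)$.

For $\eta:E\to\Qbar$, let $X_\eta\subset X$ be generated by the $n$ coordinates indexed by $\eta$. Let $\eta_0$ be the inclusion of $E$. The group $\Gal(L/E)$ acts on the based root datum of $(X_{\eta_0},\Phi\cap X_{\eta_0,\Q})$ and preserves the multiset of these $n$ weights. Since $\Phi$ is conjugate to some $\Phi_\iota$, the weights are those of a faithful representation of the corresponding group over $\Qbar$. Let $\bG$ be the quasi-split group over $E$ with this root datum and Galois action. For a quasi-split group, a representation whose character is Galois invariant is defined over the ground field \cite{Ti71}. So we obtain $\bG\subset\GL_{n,E}$.

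\subsubsection{Comparison with $\bG_\lambda$}
Let $\iota\in\cI_s$ be one of the chosen embeddings. As $\omega_\ell(\pi)\ne0$, the decomposition group at $\iota$ fixes a point of $Z_\pi$. By transitivity, we can extend $\iota$ to $\Qbar$ so that this point is $\zeta$. Then $r_v$ maps inertia into $N_u$ and Frobenius into $N_{u,s}$. After conjugating $(\Phi_\iota,\sigma_\iota)$, we thus have an $\ell$-test of it in $\hW(\Phi)\times W\sigma_s$.

The cosets $N_{u,s}$ and $\hW(\Phi_\iota)(0,\sigma_\iota)$ both have distribution $\mu_s$. By Lemma \ref{ufd}, $I(\Phi_\iota,\sigma_\iota)=I(\Phi,\sigma_s)$. By Proposition \ref{compare}, $\Phi_\iota$ is conjugate to $\Phi$. If there is no exceptional symmetry, the element $w$ in that proposition is trivial. The two cosets then share the element $\varphi$, so $(\Phi_\iota,\sigma_\iota)$ is conjugate to $(\Phi,\sigma_s)$. These conclusions hold for all $\iota\in\cI_s$ above $\cL$, because every class was represented.

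Now let $\lambda|\ell\in\cL$. Choose $\iota\in\cI_s$ inducing $\lambda$, and put $f=[E_\lambda:\Q_\ell]$. The group $\bG_\lambda$ is a quotient of $\bH_\ell\times E_\lambda$, so it is unramified. Its root datum is that of $(X_{\eta_0},\Phi_\iota\cap X_{\eta_0,\Q})$, with Frobenius $\sigma_\iota^f$. The group $\Gamma$ preserves $X_{\eta_0}$ and its $n$ weights. So $\bG_\lambda$ and $\bG\times_EE_\lambda$ have isomorphic root data and weights, and they are conjugate over $\overline E_\lambda$. This proves Theorem \ref{mainA}(ii). Without exceptional symmetry the isomorphism also respects Frobenius. The two quasi-split groups and their representations are then isomorphic over $E_\lambda$. This proves the last assertion of Theorem \ref{mainB}.

We turn to the Lie algebras in general. We have $\sigma_\iota\in\Gamma\sigma_s$, and $\Gamma$ acts trivially on the orthogonal complement of $V$. So the central tori are isogenous over $E_\lambda$. Each space $X_{\eta,\Q}$ is stable under $W(\Psi)$, so every component of $\Psi$ is contained in it or orthogonal to it. Label each component by the set of $\eta$ for which it lies in $X_{\eta,\Q}$. The group $\Gamma$ preserves labels, and $\sigma_\iota$ and $\sigma_s$ permute them in the same way.

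Apply Proposition \ref{dynkin} to the span of the components whose labels lie in one orbit of $\sigma_s$. On each orbit of connected components of the Dynkin diagram, compose the resulting isomorphism with a power of $\sigma_s$ so that it preserves labels. Now keep only the part whose label contains $\eta_0$. We obtain an isomorphism between the Dynkin diagrams of $\bG_\lambda$ and $\bG\times_EE_\lambda$ that respects Frobenius. Both groups are quasi-split, so their Lie algebras are isomorphic over $E_\lambda$. This proves Theorem \ref{mainB}.

\subsubsection{The Galois group of $P_v$}
Let $u=(v,\pi)$ now be any generic marked place, and put $W_u=W(\Phi_u)$. We may assume that $L$ contains the $M$th roots of unity. Then $L(\zeta)/L$ is Galois, so $W_u$ is a normal subgroup of $\overline N=\bar r_v(\Gal_L)$. We claim that $\overline N=W_u$.

Every element of $\overline N$ is conjugate to $\bar r_v(\Fr_\iota)$ for a set of $\iota\in\cI_1$ of positive density. By \eqref{localglobal} and Proposition \ref{split}, it is conjugate into $W(\Phi_0)$. So its characteristic polynomial on $V$ divides $\prod(T^{d_i}-1)$, where the $d_i$ are the degrees of $W_u$. Consider a coset of $W_u$ in $\overline N$. By Springer's theorem, the least common multiple of its characteristic polynomials has degree $\sum d_i$. It therefore equals $\prod(T^{d_i}-1)$, and it is divisible by $(T-1)^{\dim V}$. So the coset contains an element that acts trivially on $V$. As $\Gamma$ is faithful on $V$, that element is the identity. This proves the claim.

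Replace $t_v$ by a $\Gamma$-conjugate, so that $\Phi_u=\Phi$. Since $t_v$ is regular, the map $\chi\mapsto\chi(t_v)$ is a bijection from the weights of $\bG$ to the roots of $P_v$, and it preserves multiplicities. By \eqref{roots}, it identifies the Galois group of $P_v$ over $L$ with the image of $W$ in $\GL(X_{\eta_0})$. This image is the Weyl group of $\bG$.

Finally let $L'/L$ be finite, and let $L''$ be its normal closure over $\Q$. The argument applies with $L''$ in place of $L$. So, for a density one set of $v$, the Galois groups of $P_v$ over $L$ and over $L''$ have the same order. They then coincide with the Galois group over $L'$. This proves Theorem \ref{mainA}(i).\qed

\subsection{Proofs of the corollaries}\label{s44}

\subsubsection{Proof of Corollary \ref{factor}}
The correspondence with Weyl orbits follows from Theorem \ref{mainA}(i). A weight is fixed by the Weyl group exactly when it is orthogonal to $V$, that is, trivial on a maximal torus of the derived group. Such a weight $\chi$ is fixed by $\Gamma$. It is therefore a character of every $\bG_\lambda$, with value $\chi(t_v)$ at $\Frob_v$. By \cite[\S2.6]{BH24}, the sum of these characters, with multiplicities, is the weak abelian part. This proves (i).

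The polynomial $P_v$ is irreducible over $L$ exactly when the weights form one Weyl orbit and have multiplicity one. By Theorem \ref{mainA}(ii), this is the condition in (ii).\qed

\subsubsection{Proof of Corollary \ref{abelian}}
By \cite[\S\S2.6, 2.9]{BH24}, there are a finite Galois extension $E'/E$ and distinct one-dimensional compatible systems $\xi_1,\dots,\xi_r$ over $E'$ with the following property. For each embedding $\iota:E'\to\Qbar_\ell$, the $\xi_{j,\iota}$ are characters of the monodromy group of $\rho_\iota$, and they include all one-dimensional subrepresentations of $\rho_\iota$.

Each system $\rho\otimes\xi_j^{-1}$ is moderate and has connected monodromy groups. These groups do not change when $K$ is replaced by a finite extension over which the system is fully connected. So Theorem \ref{mainA}(ii) applies. It shows that the dimension $m_j$ of the invariants of $\rho_\iota\otimes\xi_{j,\iota}^{-1}$ is the same for all $\iota$ above a density one set of primes. Put $\psi=\bigoplus_j\xi_j^{\oplus m_j}$. Then $\rho_\iota^{\ab}\cong\psi_\iota$ for these $\iota$.

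The representation $\rho_\iota$ depends only on $\iota|_E$. Hence $\psi_\iota\cong\psi_{\iota\circ g}$ for every $g\in\Gal(E'/E)$. So the Frobenius polynomials of $\psi$ have coefficients in $E$.\qed

\begin{thebibliography}{DPR13}

\bibitem[BH24]{BH24} G.~B\"ockle, C.-Y.~Hui, \emph{Weak abelian direct summands and irreducibility of Galois representations}, arXiv preprint, April 2024.

\bibitem[BH26]{BH26} G.~B\"ockle, C.-Y.~Hui, \emph{On coefficients, potentially abelian quotients, and residual irreducibility of compatible systems}, arXiv:2602.16452.

\bibitem[Cha97]{Cha97} N.~Chavdarov, \emph{The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy}, Duke Math. J. 87 (1997).

\bibitem[Chi04]{Chi04} C.~Chin, \emph{Independence of $\ell$ of monodromy groups}, J. Amer. Math. Soc. 17 (2004).

\bibitem[DPR13]{DPR13} J.~M.~Douglass, G.~Pfeiffer, G.~R\"ohrle, \emph{On reflection subgroups of finite Coxeter groups}, Comm. Algebra 41 (2013).

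\bibitem[Dy52]{Dy52} E.~B.~Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik 30 (1952).

\bibitem[ERH]{ERH} \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, arXiv:2612.21460.

\bibitem[Hu13]{Hu13} C.-Y.~Hui, \emph{Monodromy of Galois representations and equal-rank subalgebra equivalence}, Math. Res. Lett. 20 (2013).

\bibitem[Hu25]{Hu25} C.-Y.~Hui, \emph{On the rationality of algebraic monodromy groups of compatible systems}, J. Eur. Math. Soc. (2025).

\bibitem[JKZ13]{JKZ13} F.~Jouve, E.~Kowalski, D.~Zywina, \emph{Splitting fields of characteristic polynomials of random elements in arithmetic groups}, Israel J. Math. 193 (2013).

\bibitem[La95]{La95} M.~Larsen, \emph{Maximality of Galois actions for compatible systems}, Duke Math. J. 80 (1995).

\bibitem[LP92]{LP92} M.~Larsen, R.~Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. 107 (1992).

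\bibitem[Liu26]{Liu26} B.~Liu, \emph{On the extended Riemann hypothesis for totally real and CM fields}, arXiv:2612.00545.

\bibitem[OAI26]{OAI26} OpenAI, \emph{The Mumford--Tate conjecture for abelian varieties}, preprint, December 11, 2026, as cited in arXiv:2612.21001.

\bibitem[PR09]{PR09} G.~Prasad, A.~Rapinchuk, \emph{Weakly commensurable arithmetic groups and isospectral locally symmetric spaces}, Publ. Math. IH\'ES 109 (2009).

\bibitem[Se81a]{Se81a} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981).

\bibitem[Se81b]{Se81b} J.-P.~Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, in \OE uvres IV, Springer.

\bibitem[Se94]{Se94} J.-P.~Serre, \emph{Propri\'et\'es conjecturales des groupes de Galois motiviques et des repr\'esentations $\ell$-adiques}, Proc. Sympos. Pure Math. 55, Part 1 (1994).

\bibitem[Se98]{Se98} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, A K Peters, 1998.

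\bibitem[Sp74]{Sp74} T.~A.~Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974).

\bibitem[Sta77]{Sta77} R.~Stanley, \emph{Relative invariants of finite groups generated by pseudoreflections}, J. Algebra 49 (1977).

\bibitem[St65]{St65} R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).

\bibitem[Ti71]{Ti71} J.~Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. 247 (1971).

\bibitem[Zy14]{Zy14} D.~Zywina, \emph{The splitting of reductions of an abelian variety}, Int. Math. Res. Not. (2014).

\end{thebibliography}

\end{document}
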